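\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erf}{\operatorname{erf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}

\title[Generalized point interactions by the method of images]
{\bf A Short Proof of the Green's Function Formula for Generalized Point Interactions and of the Stability of Superoscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharonov, Behrndt, Colombo, and Schlosser determined the Green's function of the time dependent Schr\"odinger equation with an arbitrary self-adjoint point interaction on the line. They showed that it solves the Cauchy problem for a class of holomorphic, non-decaying initial data, and that the solution depends continuously on these data. We give a short and self-contained proof of these results under the same hypotheses. The Green's function is written as a superposition of free kernels, which reduces the interface condition to one scalar identity. A single contour estimate then gives both the existence of the oscillatory integral and the localization needed for the initial value.
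\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proof of the main results of Aharonov, Behrndt, Colombo, and Schlosser \cite{ABCS21} on the Schr\"odinger evolution under a generalized point interaction.

Point interactions are the standard models for potentials of negligible range; see the monograph \cite{AGHH}. On the real line the self-adjoint interactions at the origin are labelled by the unitary $2\times2$-matrices $J$. They include the $\delta$- and $\delta'$-potentials and the Dirichlet, Neumann, and Robin conditions. The associated Cauchy problem is
\begin{subequations}\label{Cauchy}
\begin{align}
i\partial_t\Psi(t,x)&=-\partial_x^2\Psi(t,x), && t>0,\ x\neq0,\label{Cauchy1}\\
(I-J)\begin{pmatrix}\Psi(t,0^+)\\ \Psi(t,0^-)\end{pmatrix}
&=i(I+J)\begin{pmatrix}\partial_x\Psi(t,0^+)\\ -\partial_x\Psi(t,0^-)\end{pmatrix}, && t>0,\label{Cauchy2}\\
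\Psi(0^+,x)&=F(x), && x\neq0.\label{Cauchy3}
\end{align}
\end{subequations}
Put $\sqrt i=e^{i\pi/4}$ and
\begin{equation}\label{K}
K(t,z):=\frac{1}{2\sqrt{i\pi t}}\,e^{\frac{iz^2}{4t}},\qquad \Lambda(z):=e^{z^2}\big(1-\erf(z)\big),\qquad t>0,\ z\in\C.
\end{equation}
The Green's function found in \cite{ABCS21} is
\begin{equation}\label{Green}
\begin{split}
G(t,x,y)&=K(t,x-y)+\mu_0^{(x,y)}K(t,|x|+|y|)\\
&\quad+\sum_{j=\pm}\mu_j^{(x,y)}\Lambda\Big(\frac{|x|+|y|}{2\sqrt{it}}+\omega_j\sqrt{it}\Big)e^{\frac{i(|x|+|y|)^2}{4t}},
\end{split}
\end{equation}
with coefficients that depend only on $J$ and on the signs of $x$ and $y$; they are listed in Section~\ref{sec:coeff}. Three facts are established in \cite{ABCS21} (we use the numbering of the arXiv version).
\begin{itemize}
\item[(A)] $G$ satisfies \eqref{Cauchy1} and \eqref{Cauchy2} \cite[Theorem 2.4]{ABCS21}.
\item[(B)] If $F$ is holomorphic and exponentially bounded on a double sector, then $\int_\R G(t,x,y)F(y)\,dy$ exists as an improper Riemann integral and solves \eqref{Cauchy} \cite[Theorem 4.4]{ABCS21}.
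\item[(C)] This solution depends continuously on $F$ \cite[Theorem 4.6]{ABCS21}.
\end{itemize}
The motivation comes from superoscillations, that is, band-limited functions which locally imitate a plane wave with a frequency outside the band; see \cite{Roadmap}. Such functions do not decay, so the integral in (B) is not absolutely convergent. Statement (C) shows that their convergence to a plane wave survives the time evolution.

The proof in \cite{ABCS21} rests on seven lemmas. It uses nine explicit derivatives, the asymptotics of $\Lambda$, and a system of four matrix equations which is verified in each of three cases. Later work placed the analytic part in an abstract framework, on $\R$ in \cite{ABCS22} and on $\R\setminus\{0\}$ in \cite{S22}. The general theorem of \cite{S22} concerns entire initial data and a Gaussian regularization of the integral, and it has (A) and a local form of the initial condition among its hypotheses. A real variable treatment of such oscillatory integrals is given in \cite{BS24}. For earlier formulas for propagators with point interactions we refer to \cite{ABD95,GS86}.

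Here (A), (B), and (C) are derived from two short lemmas. We fold the line onto a half line and diagonalize $J$, which leaves scalar Dirichlet and Robin problems. The Robin kernel is a free kernel plus a point image plus a ray of images, and we place this ray in the complex plane. The representation then converges for both signs of the Robin parameter, and the differential equation, the boundary condition, and the one bound that we need can be read off from it (Lemma~\ref{lem:L}). The rest of the analysis is based on an explicit remainder estimate for rotating the path of integration (Lemma~\ref{lem:contour}). Its three uses, with the cut-off at $\infty$, at $0$, and at $2x$, give the improper integral, the vanishing of the reflected wave at $t=0^+$, and the localization of the direct wave. The error function and the three cases play no role in these arguments. They appear only when our kernel is rewritten in the notation \eqref{Green}.

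The ingredients have a history. The reduction to scalar problems by diagonalizing $J$ appears in work of Tsutsui, F\"ul\"op, and Cheon \cite{TFC01}. Ohya \cite{O11} combined it with folding and an eigenfunction expansion to write the propagator of a star graph as a direct plus a reflected term. A real half line of images for the Robin problem goes back, for the heat equation, to Bryan in 1891; see Bondurant and Fulling \cite{BF04}, who also treat the Schr\"odinger kernel for positive Robin parameter, and \cite{F05}. The rotation of the path by means of a triangle and a bound equivalent to Lemma~\ref{lem:L}~(ii) are in \cite{ABCS21}, and tails are split off from the initial value integral in \cite{ABCS22}. Our contribution is to combine these devices so that most of the computation disappears. No result of the cited papers is used. Apart from basic real and complex analysis we only need Fresnel's integral
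\begin{equation}\label{Fresnel}
\lim_{\rho\to\infty}\int_{-\rho}^{\rho}K(1,s)\,ds=1.
\end{equation}

Statement (A) is contained in Theorem~\ref{thm:kernel} and Proposition~\ref{prop:coeff}, (B) in Theorem~\ref{thm:solution}, and (C) in Theorem~\ref{thm:stability}.

\section{Construction of the Green's function by the method of images}\label{sec:images}

In this section we build a kernel which satisfies the differential equation and the interface condition. In terms of the vector functions
\begin{equation}\label{fold}
u(t,x):=\begin{pmatrix}\Psi(t,x)\\ \Psi(t,-x)\end{pmatrix},\qquad f(x):=\begin{pmatrix}F(x)\\ F(-x)\end{pmatrix},\qquad x>0,
\end{equation}
the problem \eqref{Cauchy} becomes the half line problem
\begin{equation}\label{half}
i\partial_tu=-\partial_x^2u,\qquad (I-J)u(t,0)=i(I+J)\partial_xu(t,0),\qquad u(0^+,x)=f(x).
\end{equation}
The free kernel $K$ is even in $z$ and satisfies
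\begin{equation}\label{Kprop}
i\partial_tK=-\partial_z^2K,\qquad \partial_zK=\frac{iz}{2t}K,\qquad |K(t,z)|=\frac{1}{2\sqrt{\pi t}}\,e^{-\frac{\Re(z)\Im(z)}{2t}}.
\end{equation}
Let $\Gamma_\alpha$ be the ray $\{se^{i\alpha}:s\geq0\}$, oriented away from the origin. For $\omega\in\R$ we define the ray of images
\begin{equation}\label{L}
L_\omega(t,z):=\int_{\Gamma_{\pi/4}}e^{-\omega r}K(t,z+r)\,dr,\qquad t>0,\ z\in\C.
\end{equation}

\begin{lem}\label{lem:L}
The function $L_\omega$ is smooth, entire in $z$, and has the following properties.
\begin{itemize}
\item[{\rm(i)}] $i\partial_tL_\omega=-\partial_z^2L_\omega$ and $\partial_zL_\omega=\omega L_\omega-K$.
\item[{\rm(ii)}] For every $T>0$ there is $c>0$ such that $|L_\omega(t,z)|\leq c\,|K(t,z)|$ whenever $0<t\leq T$ and $\Re(z),\Im(z)\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
At $r=\sqrt i\,s$ the integrand in \eqref{L} equals
\begin{equation}\label{integrand}
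K(t,z)\exp\Big(-\frac{s^2}{4t}-\omega\sqrt i\,s-\frac{zs}{2\sqrt i\,t}\Big).
\end{equation}
This function and each of its derivatives have Gaussian decay in $s$, locally uniformly in $(t,z)$. Hence we may differentiate under the integral, which gives the regularity and the first equation in (i). The second one follows from
\[
(\partial_z-\omega)L_\omega(t,z)=\int_{\Gamma_{\pi/4}}\partial_r\big(e^{-\omega r}K(t,z+r)\big)\,dr=-K(t,z).
\]
In (ii) we have $\Re(z/\sqrt i)\geq0$, so by \eqref{integrand} one can take $c=\int_0^\infty e^{-\frac{s^2}{4T}+|\omega|s}\,ds$.
\end{proof}

To an eigenvalue $\lambda=e^{i\tau}$ of $J$ we assign the reflected kernel
\begin{equation}\label{Rlambda}
R_\lambda:=\begin{cases}-K,&\text{if }\lambda=-1,\\ K-2\omega L_\omega,&\text{if }\lambda\neq-1,\end{cases}
\qquad\text{where}\quad\omega=\frac{1-\lambda}{i(1+\lambda)}=-\tan\frac\tau2.
\end{equation}
Since $J$ is unitary, $\C^2$ is the orthogonal sum of its eigenspaces. Let $\bR(t,z)$ be the matrix which acts on $\ker(J-\lambda)$ as multiplication by $R_\lambda(t,z)$, and set
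\begin{equation}\label{bG}
\bG(t,x,z):=K(t,x-z)I+\bR(t,x+z),\qquad t>0,\ x\geq0,\ z\in\C.
\end{equation}
Unfolding this matrix defines a scalar kernel $G$ for nonzero $x$ and $y$:
\begin{equation}\label{unfold}
\begin{pmatrix}G(t,x,y)&G(t,x,-y)\\ G(t,-x,y)&G(t,-x,-y)\end{pmatrix}:=\bG(t,x,y),\qquad x,y>0.
\end{equation}
We shall see in Proposition~\ref{prop:coeff} that this is the function \eqref{Green}.

\begin{thm}\label{thm:kernel}
For all $t>0$, $x\geq0$, and $z\in\C$ one has
\begin{equation}\label{Geq}
i\partial_t\bG(t,x,z)=-\partial_x^2\bG(t,x,z),\qquad (I-J)\bG(t,0,z)=i(I+J)\partial_x\bG(t,0,z).
\end{equation}
In particular, $G(\,\cdot\,,\,\cdot\,,y)$ satisfies \eqref{Cauchy1} and \eqref{Cauchy2} for every $y\in\R\setminus\{0\}$.
\end{thm}

\begin{proof}
The differential equation holds because it holds for $K$ and $L_\omega$. On $\ker(J-\lambda)$ the matrix $\bG$ acts as the scalar $g(x)=K(t,x-z)+R_\lambda(t,x+z)$, so we have to show $(1-\lambda)g(0)=i(1+\lambda)g'(0)$. For $\lambda=-1$ this says $g(0)=0$, which is true since $K$ is even. For $\lambda\neq-1$ it says $g'(0)=\omega g(0)$. As $\partial_zK$ is odd, Lemma~\ref{lem:L}~(i) gives
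\[
g'(0)=-2\omega\,\partial_zL_\omega(t,z)=\omega\big(2K(t,z)-2\omega L_\omega(t,z)\big)=\omega g(0).
\]
The assertion on $G$ is \eqref{Geq} for real $z>0$, read column by column.
\end{proof}

\section{Explicit coefficients and special cases}\label{sec:coeff}

In this section we translate \eqref{bG} into the notation of \cite{ABCS21}. Write
\[
J=e^{i\phi}\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix},\qquad \phi\in[0,\pi),\quad |a|^2+|b|^2=1,
\]
and choose $\theta\in[0,\pi]$ with $\cos\theta=\Re(a)$. Let
\[
E:=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
N:=\frac{1}{\sin\theta}\begin{pmatrix}-\Im(a)&-i\bar b\\ ib&\Im(a)\end{pmatrix},\qquad P_\pm:=\frac{I\pm N}{2},
\]
with $N:=0$ if $\sin\theta=0$. We arrange the four values of $\mu_j^{(x,y)}$, $j\in\{0,+,-\}$, in a matrix $M_j$ according to the sign pattern in \eqref{unfold}. The coefficients of \cite{ABCS21} are then as follows.

\medskip\noindent
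\textbf{Case I}: $\cos\theta\neq-\cos\phi$. Here
\[
\omega_\pm=\frac{-\sin\phi\pm\sin\theta}{\cos\phi+\cos\theta},\qquad M_\pm=-\omega_\pm P_\pm,\qquad M_0=2I-E.
\]
\textbf{Case II}: $\cos\theta=-\cos\phi\neq-1$. Here $\omega_-=0$, $M_-=0$, and
\[
\omega_+=\cot\phi,\qquad M_+=-\omega_+P_+,\qquad M_0=N+I-E.
\]
\textbf{Case III}: $\cos\theta=-\cos\phi=-1$. Here $\omega_\pm=0$, $M_\pm=0$, and $M_0=-E$.

\begin{prop}\label{prop:coeff}
With these coefficients the kernels \eqref{Green} and \eqref{unfold} coincide.
\end{prop}

\begin{proof}
One has $\Lambda(w)=\frac{2}{\sqrt\pi}\int_0^\infty e^{-\sigma^2-2w\sigma}d\sigma$, for real $w$ by completing the square and for complex $w$ by analytic continuation. Integrating \eqref{integrand} with $s=2\sqrt t\,\sigma$ therefore gives
\[
2L_\omega(t,z)=\Lambda\Big(\frac{z}{2\sqrt{it}}+\omega\sqrt{it}\Big)e^{\frac{iz^2}{4t}}.
\]
The free term of \eqref{Green} folds to $K(t,x-y)I+K(t,x+y)(E-I)$. Thus the claim is
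\begin{equation}\label{claim}
\bR=(M_0+E-I)K+2M_+L_{\omega_+}+2M_-L_{\omega_-}.
\end{equation}
We have $J=e^{i\phi}(\cos\theta\,I-i\sin\theta\,N)$, and $N^2=I$ unless $\sin\theta=0$. In either case $JP_\pm=\lambda_\pm P_\pm$ with $\lambda_\pm=e^{i(\phi\mp\theta)}$, and hence $\bR=R_{\lambda_+}P_++R_{\lambda_-}P_-$.

In Case I the product $2\cos\frac{\phi-\theta}2\cos\frac{\phi+\theta}2=\cos\phi+\cos\theta$ is nonzero. So $\lambda_\pm\neq-1$ and $-\tan\frac{\phi\mp\theta}{2}=\omega_\pm$, which gives $\bR=IK-2\omega_+P_+L_{\omega_+}-2\omega_-P_-L_{\omega_-}$. In Case II we have $\theta=\pi-\phi$ with $\phi\neq0$. So $\lambda_-=-1\neq\lambda_+$ and $-\tan\frac{\phi-\theta}2=\cot\phi$, which gives $\bR=NK-2\omega_+P_+L_{\omega_+}$. In Case III we have $J=-I$ and $\bR=-IK$. Each of these formulas is \eqref{claim}.
\end{proof}

For a concrete interaction it is quicker to use \eqref{Rlambda} directly.

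\begin{exa}[$\delta$-potential]
The $\delta$-potential of strength $2c$ corresponds to $J=\frac1{i-c}\left(\begin{smallmatrix}c&i\\ i&c\end{smallmatrix}\right)$. The eigenvector $(1,1)^\top$ has $\omega=c$, and the eigenvector $(1,-1)^\top$ has $\lambda=-1$. Hence $\bR=(E-I)K-cEL_c$, that is,
\[
G(t,x,y)=K(t,x-y)-cL_c(t,|x|+|y|).
\]
\end{exa}

\section{Solution of the Cauchy problem for holomorphic initial data}\label{sec:solution}

In this section we integrate the kernel against the initial datum. We fix $\alpha\in(0,\frac\pi2)$ and the closed sector
\[
S_\alpha:=\{se^{i\gamma}:s\geq0,\ 0\leq\gamma\leq\alpha\}.
\]
A function $F$ is called \emph{admissible} if it is holomorphic on an open set containing $S_\alpha\cup(-S_\alpha)$ and there are $A,B\geq0$ with
\begin{equation}\label{adm}
|F(z)|\leq Ae^{B|\Im(z)|},\qquad z\in S_\alpha\cup(-S_\alpha).
\end{equation}
This is the class of initial data in \cite[Theorem 4.4]{ABCS21}. The next lemma compares an integral along $\Gamma_\alpha$ with one over a real interval.

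\begin{lem}\label{lem:contour}
Let $h$ be a $\C^2$-valued function, holomorphic near $S_\alpha$, such that
\begin{equation}\label{hbound}
|h(z)|\leq D\,e^{-\frac{(\Re(z)-x_0)\Im(z)}{2t}},\qquad z\in S_\alpha,
\end{equation}
for some $D\geq0$, $t>0$, and $x_0\in\R$. Then $h$ is absolutely integrable along $\Gamma_\alpha$, and for every $\rho\geq0$ with $\rho>x_0$
\begin{equation}\label{remainder}
\bigg|\int_{\Gamma_\alpha}h(z)\,dz-\int_0^\rho h(y)\,dy\bigg|\leq\frac{2tD}{(\rho-x_0)\sin\alpha}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma$ be the path which rises vertically from $\rho$ to $\Gamma_\alpha$ and then follows $\Gamma_\alpha$ to infinity. Parametrize it by $v=\Im(z)\in[0,\infty)$. On $\Sigma$ we have $\Re(z)\geq\rho$ and $|dz|\leq dv/\sin\alpha$, so
\[
\int_\Sigma|h(z)|\,|dz|\leq\frac{D}{\sin\alpha}\int_0^\infty e^{-\frac{(\rho-x_0)v}{2t}}dv=\frac{2tD}{(\rho-x_0)\sin\alpha}.
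\]
In particular, $h$ is absolutely integrable along $\Gamma_\alpha$. By Cauchy's theorem for the triangle with vertices $0$, $\rho$, $\rho+i\rho\tan\alpha$ (a point if $\rho=0$), the difference in \eqref{remainder} equals $\int_\Sigma h(z)\,dz$.
\end{proof}

We now come to the main theorem.

\begin{thm}\label{thm:solution}
Let $J$ be unitary and let $F$ be admissible. Then both limits in
\begin{equation}\label{Psi}
\Psi(t,x;F):=\lim_{\rho_1\to\infty}\int_{-\rho_1}^0G(t,x,y)F(y)\,dy+\lim_{\rho_2\to\infty}\int_0^{\rho_2}G(t,x,y)F(y)\,dy
\end{equation}
exist for all $t>0$ and $x\in\R\setminus\{0\}$. The function $\Psi$ is smooth up to $x=0$ from either side and solves the Cauchy problem \eqref{Cauchy}.
\end{thm}

\begin{proof}
Let $f(z)=(F(z),F(-z))^\top$, so that $|f(z)|\leq\sqrt2Ae^{B\Im(z)}$ on $S_\alpha$. Fix $T>0$ and let $0<t\leq T$, $x\geq0$. For $z\in S_\alpha$ the point $x+z$ lies in the first quadrant. Hence \eqref{Kprop} and Lemma~\ref{lem:L}~(ii) show that the direct and the reflected part of $\bG(t,x,z)f(z)$ satisfy \eqref{hbound}:
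\begin{equation}\label{parts}
\begin{aligned}
h(z)&=K(t,x-z)f(z)&&\text{with }x_0=2tB+x,\\
h(z)&=\bR(t,x+z)f(z)&&\text{with }x_0=2tB-x.
\end{aligned}
\end{equation}
In both cases $D=c_TA/\sqrt t$, where $c_T$ depends only on $T$ and $J$. By Lemma~\ref{lem:contour} we can define
\begin{equation}\label{u}
u(t,x):=\int_{\Gamma_\alpha}\bG(t,x,z)f(z)\,dz,\qquad t>0,\ x\geq0.
\end{equation}

\medskip\noindent
\emph{Step 1. The improper integral.} Letting $\rho\to\infty$ in \eqref{remainder} gives $\int_0^\rho\bG(t,x,y)f(y)\,dy\to u(t,x)$. The same argument applies if either component of $f$ is replaced by $0$. In view of \eqref{unfold}, both limits in \eqref{Psi} exist, and $u$ is the folded form \eqref{fold} of $\Psi$. It remains to show that $u$ is smooth and solves \eqref{half}.

\medskip\noindent
\emph{Step 2. The equation and the boundary condition.} By \eqref{Kprop} and Lemma~\ref{lem:L}~(i), each derivative $\partial_t^l\partial_x^m\bG(t,x,z)$ is a linear combination of $K(t,x\pm z)$ and the functions $L_\omega(t,x+z)$, with matrix coefficients that are polynomials in $x$, $z$, and $1/t$. For $z=se^{i\alpha}$ we have
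\[
|K(t,x\pm z)|=\frac1{2\sqrt{\pi t}}\,e^{-\frac{(s\cos\alpha\pm x)s\sin\alpha}{2t}},
\]
and $L_\omega$ is controlled by Lemma~\ref{lem:L}~(ii). So for every compact set $Q\subset(0,\infty)\times[0,\infty)$ and all $l,m\geq0$ there are $c,\varepsilon>0$ with
\begin{equation}\label{Gauss}
\big\|\partial_t^l\partial_x^m\bG(t,x,se^{i\alpha})\big\|\leq c\,e^{-\varepsilon s^2},\qquad (t,x)\in Q,\ s\geq0.
\end{equation}
Since $f$ grows at most exponentially, $u$ is smooth on $(0,\infty)\times[0,\infty)$ and its derivatives may be taken under the integral \eqref{u}. The identities \eqref{Geq} hold for complex $z$, so integrating them against $f$ along $\Gamma_\alpha$ gives the first two equations in \eqref{half}.

\medskip\noindent
\emph{Step 3. The initial value.} Fix $x>0$ and let $t\leq1$ be so small that $2tB\leq x/2$. Apply \eqref{remainder} to the direct part in \eqref{parts} with $\rho=2x$, and to the reflected part with $\rho=0$. Both times $\rho-x_0\geq x/2$ and $tD=c_1A\sqrt t$, and therefore
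\[
u(t,x)=\int_0^{2x}K(t,y-x)f(y)\,dy+\mathcal O(\sqrt t),\qquad t\to0^+.
\]
Write $f(y)=f(x)+(y-x)q(y)$, where $q$ is holomorphic near $[0,2x]$. By \eqref{Kprop} we have $(y-x)K(t,y-x)=-2it\,\partial_yK(t,y-x)$, so the last integral equals
\[
f(x)\int_{-x/\sqrt t}^{x/\sqrt t}K(1,s)\,ds-2it\Big[K(t,y-x)q(y)\Big]_{y=0}^{y=2x}+2it\int_0^{2x}K(t,y-x)q'(y)\,dy.
\]
The first term tends to $f(x)$ by \eqref{Fresnel}. The other two are $\mathcal O(\sqrt t)$, because $|K|=\frac1{2\sqrt{\pi t}}$ on the real axis. Hence $u(0^+,x)=f(x)$.
\end{proof}

\begin{rem}
The solution of \eqref{half} did not use the size of $J$ or any relation between the components of $f$. The same proof therefore applies to a star graph with $n$ half lines and a unitary $n\times n$-matrix $J$, and to initial data with a jump at the vertex.
\end{rem}

\section{Stability of solutions and superoscillatory initial data}\label{sec:stability}

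In this section we read off the continuous dependence on the initial datum from \eqref{u} and apply it to superoscillations. At $x=0$ the statements refer to each of the two one-sided limits.

\begin{thm}\label{thm:stability}
Let $F$ and $F_n$, $n\in\mathbb N_0$, be admissible, with constants in \eqref{adm} that may depend on $n$. Assume that for some $C\geq0$
\[
\delta_n:=\sup_{z\in S_\alpha\cup(-S_\alpha)}|F_n(z)-F(z)|e^{-C|z|}\to0,\qquad n\to\infty.
\]
Then $\Psi(t,x;F_n)\to\Psi(t,x;F)$ uniformly on compact subsets of $(0,\infty)\times\R$, and the same is true for all derivatives.
\end{thm}

\begin{proof}
Let $u_n$ and $u$ be the functions \eqref{u} belonging to $F_n$ and $F$. The constants in \eqref{Gauss} do not depend on the initial datum, and so
\[
\sup_{Q}\big|\partial_t^l\partial_x^m(u_n-u)\big|\leq\sqrt2\,c\,\delta_n\int_0^\infty e^{-\varepsilon s^2+Cs}\,ds\to0.\qedhere
\]
\end{proof}

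As a special case we recover \cite[Corollary 5.2]{ABCS21}. The superoscillatory situation is the one where $|k|>\sup_{j,n}|k_j(n)|$.

\begin{cor}[Stability of superoscillations]
Let $F_n(z)=\sum_{j=0}^nc_j(n)e^{ik_j(n)z}$ with $c_j(n)\in\C$ and $k_j(n)\in\R$. Suppose that $\sup_{z\in\C}|F_n(z)-e^{ikz}|e^{-C|z|}\to0$ for some $k\in\R$ and $C\geq0$. Then $\Psi(t,x;F_n)\to\Psi(t,x;e^{ik\,\cdot\,})$ uniformly on compact subsets of $(0,\infty)\times\R$.
\end{cor}

\begin{proof}
For real $\kappa$ one has $|e^{i\kappa z}|\leq e^{|\kappa||\Im(z)|}$. Hence finite sums of plane waves are admissible, and Theorem~\ref{thm:stability} applies.
\end{proof}

\end{document}
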